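\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[The stable norm of a two-torus]{Rigidity of the stable norm of a two-torus on sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth Riemannian two-torus is flat as soon as its stable norm agrees with some Euclidean norm on a set of directions of positive measure. Nothing is assumed about the area, the conformal class or the geodesic flow. The torus is also flat if one centred ellipse osculates the stable unit circle in two independent rational directions. Both results come from a sharp inequality relating the curvatures of the stable unit circle at two points. This inequality holds for every metric and almost every pair of points, and equality for a single pair forces flatness. As applications, we obtain a local obstruction to realising a norm as a stable norm, and a rigidity theorem for effective Hamiltonians.
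\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{He}, Hedlund showed that the globally minimising geodesics of a periodic metric on the plane stay close to straight lines. Their lengths are recorded by a norm on the first homology of the quotient torus, now called the stable norm. Its value at an integral class is the length of the shortest closed geodesic in that class. In \cite{Ba94}, Bangert proved that this norm is differentiable in a rational direction exactly when the corresponding shortest geodesics foliate the torus (see \cite{Ma} for twist maps). Using Hopf's theorem \cite{Ho}, he deduced that a two-torus whose stable norm is Euclidean is flat.

Hopf's argument is an integration over the whole unit tangent bundle, so this proof needs the norm in every direction. The problem we consider is whether flatness can be recognised from a small part of the stable norm alone. Finitely many values never suffice: a flat metric can be enlarged on a small disc which is missed by one closed geodesic from each of finitely many given classes. Makover, Parlier and Sutton \cite{MPS} showed that finitely many values of any strictly convex norm on the lattice can be prescribed, and that stable norms are dense among strictly convex norms. In the positive direction, Florio, Leguil and Sorrentino \cite{FLS} proved that one value suffices if it is compared with the normalised flat metric in the conformal class of the given metric. This requires information beyond the stable norm. Without such information, to our knowledge, the answer was unknown even for a norm which is Euclidean on an open cone. Recent rigidity and non-rigidity results for stable norms in codimension one can be found in \cite{MNS,Ng}.

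Our results are expressed in terms of osculating ellipses. At almost every point $h$ of the unit circle of a norm on $\R^2$, the square of the norm agrees to second order with a unique quadratic form. We write $\Delta(h)$ for the determinant of this form and $c_h$ for the differential of the norm at $h$.

Our first result, Theorem \ref{diffuse}, says that for almost every $h$ with $\Delta(h)>0$, the minimal geodesics of direction $h$ carry an invariant probability measure with a density $\sigma$ satisfying $\int\sigma^3\le1/\Delta(h)$. From this we deduce, in Theorem \ref{inequality}, that every stable norm satisfies
\[
\Delta(h)^{1/3}\Delta(k)^{2/3}\det(h,k)^2+\pair{c_k}{h}^2\le 1
\]
for almost all unit vectors $h,k$, with equality only for flat metrics. In Theorem \ref{positive} we show that a torus whose stable norm is Euclidean on a set of positive measure is flat. This answers the question above. The set may be nowhere dense and contain no rational direction, so that no foliation by closed geodesics is available. In Theorem \ref{two} we show that the lengths of two sequences of homotopy classes also suffice.

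The last section contains two applications. The first concerns the problem of deciding which norms are stable norms; see \cite{BIK,MPS}. We do not solve that problem in full, but we give a local necessary condition. The second concerns the inverse problem for effective Hamiltonians studied in \cite{LTY}.

Some ingredients of the proof have a history. The estimate \eqref{gap} below is a version of an estimate of Evans and Gomes \cite{EG}. Wedge products of closed forms of norm at most one were used by Burago and Ivanov \cite{BI} to bound the volume of tori. The ordering of weak KAM solutions was studied for twist maps by Arnaud and Zavidovique \cite{AZ}. The scheme of obtaining integrable invariant objects by differentiating at almost every parameter is familiar from the work of Kotani \cite{Ko} and of Deift and Simon \cite{DS} on Schr\"odinger operators.

\section{Preliminaries}

\subsection{The stable norm}
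Throughout, $M=\R^2/\Z^2$ carries its usual orientation and a $C^\infty$ Riemannian metric $g$, with area form $dA$ and Hodge star $*$. We denote by $d$ the distance of the lifted metric on $\R^2$. The \emph{stable norm} on $H_1(M;\R)=\R^2$ is
\[
\|x\|=\lim_{r\to\infty}\frac{d(0,rx)}{r}.
\]
Its unit circle is denoted by $\Sigma$, and points of $\Sigma$ are also called \emph{directions}. A direction is \emph{rational} if it is proportional to a lattice vector. For $m\in\Z^2\setminus\{0\}$, the number $\|m\|$ is the length of a shortest closed geodesic in the class $m$; see \cite{He,Ba88}.

We identify $H^1(M;\R)$ with the dual of $\R^2$, and for $x\in\R^2$ we set $x^\flat=\det(x,\cdot)$. If $\alpha$ and $\zeta$ are closed $1$-forms with $L^2$ coefficients and $[\zeta]=x^\flat$, then
\begin{equation}\label{cup}
\int_M\alpha\wedge\zeta=\pair{[\alpha]}{x}.
\end{equation}
For smooth forms this is the cup product, and the general case follows by mollification.

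\subsection{Convex geometry}
For each $h\in\Sigma$ we fix a supporting covector $c_h$, that is, a covector of dual norm one with $\pair{c_h}{h}=1$. Let $b_h$ be the vector with $\pair{c_h}{b_h}=0$ and $\det(h,b_h)=1$. We note that $b_h^\flat=-c_h$.

\begin{definition}
A direction $h$ is a \emph{point of second order} if there is $\Delta(h)\ge0$ such that
\[
\|h+\eps b_h\|=1+\tfrac12\Delta(h)\eps^2+o(\eps^2)\qquad(\eps\to0).
\]
The \emph{osculating form} at $h$ is then $Q_h(x)=\pair{c_h}{x}^2+\Delta(h)\det(h,x)^2$.
\end{definition}

The determinant of $Q_h$ is $\Delta(h)$. If a quadratic form $Q$ satisfies $\|x_n\|^2=Q(x_n)+o(|x_n-h|^2)$ along a sequence $x_n\to h$, $x_n\neq h$, lying on a line through $h$ transverse to $\R h$, then $Q=Q_h$. Indeed, the two forms restrict to the same polynomial on that line.

We parametrise $\Sigma$ anticlockwise as $h(t)$, where $t$ is twice the swept area. Sets of directions are measured with $dt$, which is equivalent to angular measure. By convexity, almost every direction is a point of second order.

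\begin{lemma}\label{taylor}
Let $h=h(t)$ be a point of second order and let $\Delta=\Delta(h)$. As $\delta\to0$,
\[
c_{h(t+\delta)}=c_h+\delta\Delta h^\flat+o(\delta),\qquad
\pair{c_{h(t+\delta)}}{h}=1-\tfrac12\Delta\delta^2+o(\delta^2).
\]
\end{lemma}

\begin{proof}
The vector $h(t+\delta)$ is a positive multiple of $h+\eps b_h$, where $\eps/\delta\to1$. Put $c=c_{h(t+\delta)}$. The number $\pair{c}{b_h}$ is a subgradient at $\eps$ of the convex function $s\mapsto\|h+sb_h\|$. It therefore lies between the difference quotients formed with $\eps$ and $(1\pm\kappa)\eps$, for every $\kappa>0$. Hence $\pair{c}{b_h}=\Delta\eps+o(\eps)$. Since $\pair{c}{h}=\|h+\eps b_h\|-\eps\pair{c}{b_h}$, both formulae follow.
\end{proof}

\subsection{Minimal geodesics}
Geodesics are parametrised by arc length. A \emph{ray} is an isometric embedding of $[0,\infty)$ in $(\R^2,d)$, and a \emph{minimal geodesic} is an isometric embedding of $\R$. Two minimal geodesics with different images meet at most once, and transversely. Two distinct rays with the same origin do not meet again. A geodesic $\gamma$ is \emph{calibrated} by a function $u$ if $u(\gamma(r))=u(\gamma(0))+r$ for all $r$.

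We use the following classical facts. They can be found in \cite{He,Ba88,Ba94}, and (3) is also a case of the weak KAM theorem \cite{Fa}.

\begin{theorem}\label{classical}
The following hold.
\begin{enumerate}
\item There is a constant $D$ such that every ray $\gamma$ has a direction $h\in\Sigma$ with $|\gamma(r)-\gamma(0)-rh|\le D$ for all $r\geq 0$.
\item The circle $\Sigma$ contains no segment.
\item For every $h\in\Sigma$ there is a $1$-Lipschitz function $u_h$ on $(\R^2,d)$ such that $u_h-c_h$ is $\Z^2$-periodic and every point is the origin of a ray calibrated by $u_h$.
\item If $h$ is irrational, there is a non-empty compact geodesic lamination $\Lambda_h\subset M$ whose leaves are dense in $\Lambda_h$ and lift to minimal geodesics of direction $h$.
\item If $h$ is rational, the stable norm is differentiable at $h$ if and only if $M$ is foliated by shortest closed geodesics in the primitive class of direction $h$. These lift to minimal geodesics.
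\end{enumerate}
\end{theorem}

By (1) and (2), every ray calibrated by $u_h$ has direction $h$.

\begin{lemma}\label{gradient}
Let $v$ be the initial vector of a ray $\gamma$ from $z$ calibrated by $u_h$. If $u_h$ has a derivative at $z$ along a smooth curve through $z$ with tangent vector $w$, then this derivative is $g(v,w)$. In particular, $\nabla u_h(z)=v$ if $u_h$ is differentiable at $z$.
\end{lemma}

\begin{proof}
We have $u_h\ge u_h(\gamma(1))-d(\cdot,\gamma(1))$, with equality at $z$. Since $\gamma$ minimises beyond $\gamma(1)$, the right-hand side is smooth near $z$, and its gradient at $z$ is $v$.
\end{proof}

When $h$ is rational and the norm is differentiable at $h$, we let $\Lambda_h$ be the foliation in (5). In both cases (4) and (5), the unit tangent field $X_h$ of the oriented leaves is continuous and generates a flow on $\Lambda_h$. Let $\mu$ be an invariant probability measure of this flow. If $u$ is a Lipschitz function on $\R^2$ and $u-c$ is periodic for a covector $c$, then the derivative $X_hu$ along the leaves exists $\mu$-almost everywhere. Averaging along long pieces of leaves and using (1), we get
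\begin{equation}\label{average}
\int X_hu\,d\mu=\pair{c}{h}.
\end{equation}
For $u=u_h$ the integrand is at most $1$ and the integral is $1$. Since every leaf lies in the support of some such $\mu$, all leaves are calibrated by $u_h$. Thus $\nabla u_h=X_h$ at the points of $\Lambda_h$ where $u_h$ is differentiable.

\subsection{The cyclic order of rays}
Let $S_z$ be the unit tangent circle at $z\in M$.

\begin{lemma}\label{order}
There are continuous monotone maps $\rho_z\colon S_z\to\Sigma$ of degree one, forming a Borel map on the unit tangent bundle, which send the initial vector of each ray to its direction.
\end{lemma}

\begin{proof}
The initial vectors of rays form a closed set $R$, on which the direction is continuous by Theorem \ref{classical}(1). By (3), every direction occurs in $R\cap S_z$. Rays from one point are disjoint away from that point. Therefore three of them with distinct directions have the same cyclic order at their origin as at infinity. It follows that the direction is a monotone function on $R\cap S_z$. As it is onto, it takes the same value at both ends of each component of $S_z\setminus R$, and we extend it by that value. The extension assigns to $v$ the direction of the first vector of $R$ met anticlockwise from $v$, so it is Borel.
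\end{proof}

We denote by $\lambda_z$ the image under $\rho_z$ of the angular measure of $S_z$, regarded as a measure in the parameter $t$. Thus $\lambda_z(I)$ is the length of the arc $\rho_z^{-1}(h(I))$, for every interval $I$.

\section{Invariant densities on minimal laminations}

\subsection{Diffuse directions}

\begin{definition}
A point of second order $h$ is \emph{diffuse} if $\Delta(h)>0$ and the flow of $X_h$ has an invariant probability measure $\sigma\,dA$, with support $\Lambda_h$, such that
\[
\int_M\sigma^3\,dA\le\frac1{\Delta(h)}.
\]
\end{definition}

For any invariant probability measure $\sigma\,dA$ on $\Lambda_h$ and any smooth $1$-form $\alpha$, we have $\int\alpha\wedge\sigma{*du_h}=\int\alpha(X_h)\,\sigma\,dA$. By \eqref{average} and \eqref{cup}, this shows that
\begin{equation}\label{closed}
\sigma\,{*du_h}\ \text{ is closed, and its class is }h^\flat.
\end{equation}
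This section is devoted to the following theorem.

\begin{theorem}\label{diffuse}
For every smooth metric on $M$, the following hold.
\begin{enumerate}
\item Every rational direction at which the stable norm is differentiable is a point of second order, and it is diffuse.
\item Almost every point of second order with $\Delta>0$ is diffuse.
\end{enumerate}
\end{theorem}

\subsection{A lemma on differentiation of measures}
In part (2), the density will be bounded by the speed at which rays turn as their direction varies. We measure this speed by the Borel function
\[
f(z,t)=\liminf_{\delta\downarrow0}\frac{\lambda_z([t,t+\delta])}{\delta}\in[0,\infty].
\]

\begin{lemma}\label{measure}
For almost every $t$, the measures $\delta^{-1}\lambda_z([t,t+\delta])\,dA(z)$ converge weakly, as $\delta\downarrow0$, to a finite measure $\nu_t$ on $M$, and $\nu_t$ coincides with $f(\cdot,t)\,dA$ on the set where $f(\cdot,t)$ is finite.
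\end{lemma}

\begin{proof}
Consider the finite measure $\omega=\lambda_z(dt)\,dA(z)$. Remove a Lebesgue null set of parameters carrying the singular part of the $t$-marginal of $\omega$. What remains of $\omega$ disintegrates as $\nu_t(dz)\,dt$. For a continuous function $\chi$ on $M$, the signed measure $I\mapsto\int\chi(z)\lambda_z(I)\,dA$ has absolutely continuous part $(\int\chi\,d\nu_t)\,dt$. We apply Lebesgue's differentiation theorem to it, for $\chi$ in a countable dense family containing the constant $1$. This gives the first assertion.

For fixed $z$, the function $f(z,\cdot)$ equals the density of $\lambda_z$ at Lebesgue almost every point. It is infinite at almost every point for the singular part of $\lambda_z$. This is clear at atoms, and elsewhere it is de la Vall\'ee Poussin's theorem \cite[Chapter IV]{Sa}. Hence $\omega=f\,dA\,dt$ on $\{f<\infty\}$. The second assertion follows from the uniqueness of disintegration.
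\end{proof}

\subsection{Proof of Theorem \ref{diffuse}(1)}
We drop the index $h$. Let $a$ be the primitive lattice vector of direction $h$. The vector $X(z)$ is the initial vector of a geodesic from $z$ to $z+a$ which minimises beyond $z+a$. Hence $z+a$ is not in the cut locus of $z$, and $X$ is smooth. So is $u$, since $\nabla u=X$.

The flow of $X$ is a free circle action, with quotient map $\vartheta\colon M\to\R/\Z$. For every positive smooth function $F$, the density $\sigma=F(\vartheta)|d\vartheta|$ is invariant, because $\sigma\,{*du}=\pm F(\vartheta)\,d\vartheta$ is closed. We choose $F$ so that $\int\sigma\,dA=1$ and $\sigma^2$ has the same mean value $I$ on all leaves. Then $I=\int\sigma^3\,dA$.

Since $\sigma^2/I-1$ has mean zero on each leaf, it equals $X\psi$ for a smooth function $\psi$ on $M$. Put
\[
\beta=du+d\psi,\qquad \eta=\sigma\,{*du}.
\]
These forms are closed, their classes are $c$ and $h^\flat$, and $\beta(X)=\sigma^2/I$.

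By \eqref{cup}, applied with $\alpha=du_{x/\|x\|}$, a closed form $\zeta$ of class $x^\flat$ satisfies $\|x\|\le\int|\zeta|\,dA$. The class of $\eta-\eps\beta$ is $(h+\eps b)^\flat$. Expanding its pointwise norm, we obtain
\begin{align*}
\|h+\eps b\|&\le\int\sigma\,dA-\eps\int du\wedge\beta
+\frac{\eps^2}{2}\int\frac{\beta(X)^2}{\sigma}\,dA+O(\eps^3)\\
&=1+\frac{\eps^2}{2I}+O(\eps^3).
\end{align*}
The linear term vanishes because $du$ and $\beta$ are cohomologous.

For the opposite inequality, consider the closed form
\[
\alpha=du+\frac{\eps}{I}\,\eta-\frac{\eps^2}{2I}\,\beta.
\]
We have $|\alpha|^2=1+O(\eps^3)$ uniformly, and $\pair{[\alpha]}{h+\eps b}=1+\eps^2/(2I)$. Since $\pair{[\alpha]}{x}\le\|x\|\max|\alpha|$ for all $x$, we get $\|h+\eps b\|\ge1+\eps^2/(2I)+O(\eps^3)$. Therefore $h$ is a point of second order with $\Delta(h)=1/I$, and it is diffuse.\qed

\subsection{Proof of Theorem \ref{diffuse}(2)}
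Fix a parameter $t$ for which the conclusion of Lemma \ref{measure} holds and $h=h(t)$ is an irrational point of second order with $\Delta=\Delta(h)>0$. We write $X=X_h$, $\Lambda=\Lambda_h$, $f=f(\cdot,t)$ and $u_\delta=u_{h(t+\delta)}$. Let $\mu$ be an invariant probability measure on $\Lambda$. Its support is $\Lambda$, since all leaves are dense. We proceed in three steps.

\medskip
(1) We first show that
\begin{equation}\label{square}
\int f^2\,d\mu\le\Delta.
\end{equation}
For $z\in\Lambda$, let $v_\delta(z)$ be the initial vector of a ray from $z$ calibrated by $u_\delta$, and let $\theta_\delta(z)\in[0,\pi]$ be its angle with $X(z)$. By Lemma \ref{gradient}, $Xu_\delta=\cos\theta_\delta$ holds $\mu$-almost everywhere. By \eqref{average} and Lemma \ref{taylor},
\begin{equation}\label{gap}
\int(1-\cos\theta_\delta)\,d\mu=\tfrac12\Delta\delta^2+o(\delta^2).
\end{equation}
These integrals are summable over $\delta=\pm2^{-n}$. Hence, for $\mu$-almost every $z$, the vectors $v_\delta(z)$ tend to $X(z)$ along both sequences. By Lemma \ref{order}, the two limits are the endpoints of the arc $\rho_z^{-1}(h)$. This arc is therefore the single point $X(z)$.

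For such $z$ and small $\delta>0$, the short arc from $X(z)$ to $v_\delta(z)$ contains the preimage under $\rho_z$ of $h([t,t+\delta))$. Thus $\theta_\delta(z)\ge\lambda_z([t,t+\delta))$, and so $\liminf_{\delta\downarrow0}\theta_\delta(z)/\delta\ge f(z)$. Dividing \eqref{gap} by $\delta^2$ and applying Fatou's lemma gives \eqref{square}.

\medskip
(2) Next we show that $\Delta\mu\le\nu_t$.

Locally, $\mu$ is the product of arc length on the leaves and a transverse invariant measure. The latter has no atoms, since no leaf is closed. Integrating it across the lifted lamination gives a continuous function $\Theta$ on $\R^2$, constant on the leaves and on the complementary regions. It satisfies
\begin{equation}\label{transverse}
\int_M\alpha\wedge d\Theta=\int\alpha(X)\,d\mu
\end{equation}
for every continuous $1$-form $\alpha$. By \eqref{average}, the class of $d\Theta$ is $h^\flat$. In other words, $\Theta(z+m)=\Theta(z)+\det(h,m)$ for $m\in\Z^2$.

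Put $\delta_n=2^{-n}$ and $w_n=(u_{\delta_n}-u_0)/\delta_n$. Where $u_0$ and $u_{\delta_n}$ are differentiable, both gradients lie in the arc $\rho_z^{-1}(h([t,t+\delta_n]))$, by Lemma \ref{gradient}. Therefore
\begin{equation}\label{slope}
|dw_n|(z)\le\delta_n^{-1}\lambda_z([t,t+\delta_n])\qquad\text{for $dA$-almost every $z$.}
\end{equation}
Along the leaves we have $Xw_n=-(1-\cos\theta_{\delta_n})/\delta_n$, so $\sum_n\int|Xw_n|\,d\mu<\infty$ by \eqref{gap}. Since $\mu$ is invariant, there is a lifted leaf $\gamma$ such that the variation of $w_n$ on every bounded segment of $\gamma$ tends to zero. Adding constants, we arrange that $w_n(\gamma(0))=\Theta(\gamma(0))=0$. By Lemma \ref{taylor}, for all $r\in\R$ and $m\in\Z^2$,
\[
w_n(\gamma(r)+m)=w_n(\gamma(r))+\frac{\pair{c_{h(t+\delta_n)}-c_h}{m}}{\delta_n}
\longrightarrow\Delta\det(h,m).
\]
Thus $w_n\to\Delta\cdot\Theta$ pointwise on $\Gamma=\gamma(\R)+\Z^2$, which is dense in the lift of $\Lambda$.

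Fix $\kappa\in(0,1)$. Every point of $\Lambda$ lies in a rectangle with oriented coordinates $(x,y)$ such that $|\partial_y|=1$ and $dA(X,\partial_y)\ge1-\kappa$ on $\Lambda$. Let $J$ be an open vertical segment in this rectangle. On $J$, the function $\Theta$ is continuous and non-decreasing, and its derivative is carried by $J\cap\Lambda$. By transversality, $J\cap\Gamma$ is dense in $J\cap\Lambda$. The increment of $\Theta$ over $J$, if positive, is therefore the supremum of its increments between points of $J\cap\Gamma$. It follows that
\[
\Delta\int_Jd\Theta\le\liminf_{n\to\infty}\int_J|\partial_yw_n|\,dy.
\]
As this holds for all such segments, it remains true with a continuous non-negative weight on both sides.

Write $dA=j\,dx\wedge dy$, and use the weight $\chi j$, where $\chi\ge0$ is continuous and compactly supported in the rectangle. We integrate in $x$ and apply Fatou's lemma. Since $j\,dx(X)=dA(X,\partial_y)$, we obtain from \eqref{transverse}, \eqref{slope} and Lemma \ref{measure} that
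\[
(1-\kappa)\Delta\int\chi\,d\mu\le\liminf_{n\to\infty}\int\chi\,|dw_n|\,dA\le\int\chi\,d\nu_t.
\]
A partition of unity gives $(1-\kappa)\Delta\mu\le\nu_t$, and we let $\kappa$ tend to $0$.

\medskip
(3) By \eqref{square}, the measure $\mu$ is carried by $\{f<\infty\}$. On this set $\nu_t=f\,dA$. By the second step, $\mu=\sigma\,dA$ for a function $\sigma\le f/\Delta$. Using \eqref{square} again, we conclude that
\[
\int\sigma^3\,dA=\int\sigma^2\,d\mu\le\frac1{\Delta^2}\int f^2\,d\mu\le\frac1\Delta.
\]
Hence $h$ is diffuse.\qed

\section{Rigidity of the stable norm}

\subsection{Statements of results}
Let $G\subset\Sigma$ be the set of points of second order which are diffuse or satisfy $\Delta=0$. By Theorem \ref{diffuse}, the set $G$ has full measure and contains every rational direction at which the stable norm is differentiable.

\begin{theorem}\label{inequality}
For all $h,k\in G$ with $h\ne\pm k$, we have
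\begin{equation}\label{main}
\Delta(h)^{1/3}\Delta(k)^{2/3}\det(h,k)^2+\pair{c_k}{h}^2\le1.
\end{equation}
If $g$ is flat, equality holds for every such pair. If equality holds for one such pair, then $g$ is flat.
\end{theorem}

\begin{theorem}\label{positive}
If the stable norm of a smooth Riemannian two-torus agrees with a Euclidean norm on a set of directions of positive measure, then the torus is flat.
\end{theorem}

\begin{theorem}\label{two}
Let $a,b\in\Z^2$ be linearly independent, and let $\ell(m)$ be the length of a shortest closed geodesic in the class $m$. Suppose that there is a quadratic form $Q$ such that
\[
\ell(na+b)^2-Q(na+b)\to0\quad\text{and}\quad\ell(a+nb)^2-Q(a+nb)\to0
\]
as $|n|\to\infty$. Then $g$ is flat.
\end{theorem}

\begin{remark}
Neither condition in Theorem \ref{two} can be dropped, and bounded differences are not enough. Consider $dy^2+r(y)^2dx^2$ with $r$ non-constant. The translates in $x$ of a shortest closed geodesic of class $a=(1,1)$ foliate the torus, and the same holds for $b=(-1,1)$. So both directions are points of second order, and the osculating form at either one satisfies the corresponding condition. The norm is invariant under $(x,y)\mapsto(-x,y)$. Hence the diagonal quadratic form which agrees with $\|\cdot\|^2$ to first order at $a$ does so at $b$ as well, and for this form both differences are bounded.
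\end{remark}

\subsection{Proof of Theorem \ref{inequality}}
If $g$ is flat, then $\Delta$ is constant and the left-hand side of \eqref{main} is $Q_k(h)=\|h\|^2=1$. If $\Delta(h)\Delta(k)=0$, then \eqref{main} holds strictly, because $|\pair{c_k}{h}|<1$ by Theorem \ref{classical}(2). We may therefore assume that $h$ and $k$ are diffuse, with densities $\sigma$ and $\tau$.

Let $\theta$ be the oriented angle from $\nabla u_h$ to $\nabla u_k$, which is defined almost everywhere. By \eqref{closed}, the forms $du_k$, $\sigma\,{*du_h}$ and $\tau\,{*du_k}$ are closed, with classes $c_k$, $h^\flat$ and $k^\flat$. Their coefficients lie in $L^3$. Hence \eqref{cup} gives
\[
\int\sigma\cos\theta\,dA=\pair{c_k}{h},\qquad
\int\sigma\tau\sin\theta\,dA=\det(h,k).
\]
By the Cauchy--Schwarz inequality,
\[
\det(h,k)^2\le\int\sigma\sin^2\theta\,dA\,\int\sigma\tau^2\,dA.
\]
Since $\sigma\,dA$ is a probability measure, Jensen's inequality gives
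\begin{equation}\label{jensen}
\int\sigma\sin^2\theta\,dA=1-\int\sigma\cos^2\theta\,dA\le1-\pair{c_k}{h}^2.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{holder}
\int\sigma\tau^2\,dA\le\Big(\int\sigma^3dA\Big)^{1/3}\Big(\int\tau^3dA\Big)^{2/3}
\le\Delta(h)^{-1/3}\Delta(k)^{-2/3}.
\end{equation}
These three inequalities prove \eqref{main}.

Suppose now that equality holds in \eqref{main}. Since $\det(h,k)\ne0$, equality holds in both \eqref{jensen} and \eqref{holder}. The first equality says that $\cos\theta$ is constant almost everywhere for $\sigma\,dA$. The second says that $\sigma$ and $\tau$ are proportional, hence equal. In particular, $\Lambda_h$ and $\Lambda_k$ have the same underlying compact set $K$.

We claim that $K=M$. Let $\widetilde K\subset\R^2$ be the lift of $K$, and let $z\in\widetilde K$. Given $(r,s)\in\R^2$, start at $z$, follow $X_h$ for time $r$, and then follow $X_k$ for time $s$. This defines a continuous map $\R^2\to\widetilde K$. It is injective, because the lifted leaves of $\Lambda_k$ are disjoint embedded lines and each meets a lifted leaf of $\Lambda_h$ at most once. By invariance of domain, $z$ is an interior point of $\widetilde K$. So $K$ is open and closed, which proves the claim.

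The fields $X_h$ and $X_k$ are now continuous and linearly independent on all of $M$. They are the gradients of $u_h$ and $u_k$, which are therefore of class $C^1$. The measure $\sigma\,dA$ has full support, so $g(X_h,X_k)=\cos\theta$ is constant everywhere. Thus $(u_h,u_k)$ is locally a $C^1$ chart in which the dual metric has constant coefficients. Hence $M$ is locally isometric to a Euclidean plane.\qed

\subsection{Proof of Theorem \ref{positive}}
We first note a consequence of Theorem \ref{inequality}:
\begin{quote}
$(*)$ if $h,k\in G$, $h\ne\pm k$ and $Q_h=Q_k$, then $g$ is flat.
\end{quote}
Indeed, in this case $\Delta(h)=\Delta(k)$, and the left-hand side of \eqref{main} equals $Q_k(h)=Q_h(h)=1$.

Let $Q$ be a quadratic form such that $E=\{h\in G: Q(h)=1\}$ has positive measure. Only countably many points of $E$ are isolated, so we can choose non-isolated points $h,k\in E$ with $h\ne\pm k$. By homogeneity, $\|h+\eps b_h\|^2=Q(h+\eps b_h)$ for a sequence of non-zero numbers $\eps$ tending to $0$. Hence $Q_h=Q$. In the same way $Q_k=Q$, and $(*)$ applies.\qed

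\subsection{Proof of Theorem \ref{two}}
Dividing the first hypothesis by $n^2$, we get
\[
\|a+b/n\|^2=Q(a+b/n)+o(n^{-2})\qquad(|n|\to\infty).
\]
The two one-sided derivatives at $0$ of the convex function $\eps\mapsto\|a+\eps b\|^2$ therefore agree. So the norm is differentiable at the rational direction $h=a/\|a\|$. By Theorem \ref{diffuse}(1), $h$ lies in $G$, and the displayed expansion shows that $Q_h=Q$. The same holds for $k=b/\|b\|$, and $(*)$ completes the proof.\qed

\section{Realisation of norms and effective Hamiltonians}

Letting the two directions in \eqref{main} approach each other gives a local condition for a norm to be a stable norm.

\begin{theorem}\label{realisation}
Let $N$ be a norm on $\R^2$, and let $h(t)$ be a smooth arc of its unit circle, parametrised so that $\det(h,\dot h)=1$. Write $\ddot h=-\Delta_Nh$, and assume that $\Delta_N>0$. Then, for every smooth Riemannian two-torus,
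\[
\frac{d^2}{dt^2}\,\Delta_N^{-1/3}\ge0
\]
at almost every $t$ such that the stable norm of $h(t)$ is $1$.
\end{theorem}

\begin{proof}
Let $E$ be the set of parameters with $h(t)\in G$. At a non-isolated point of $E$, the two norms have the same osculating form, whose determinant is $\Delta_N$. Almost every point of $E$ is a limit of other non-isolated points of $E$. Take such a point to be $t=0$.

Write $h(t)=p(t)h(0)+q(t)\dot h(0)$ and $\Delta_N=y^3$. Applied to $h(t)$ and $k=h(0)$, the inequality \eqref{main} says that
\[
1-p(t)^2-y(t)y(0)^2q(t)^2\ge0
\]
along a sequence of non-zero parameters tending to $0$. From $\ddot h=-\Delta_Nh$ we compute, with all coefficients evaluated at $0$,
\begin{align*}
1-p(t)^2&=\Delta_Nt^2+\tfrac13\dot\Delta_Nt^3+\big(\tfrac1{12}\ddot\Delta_N-\tfrac13\Delta_N^2\big)t^4+O(t^5),\\
y(t)y(0)^2q(t)^2&=\Delta_Nt^2+\tfrac13\dot\Delta_Nt^3+\big(\tfrac12y^2\ddot y-\tfrac13\Delta_N^2\big)t^4+O(t^5).
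\end{align*}
The coefficient of $t^4$ in the difference is $\frac14(2y\dot y^2-y^2\ddot y)=\frac14y^4\,\frac{d^2}{dt^2}(1/y)$. It must be non-negative.
\end{proof}

\begin{corollary}
Let $1<p<2$. The stable norm of a smooth Riemannian two-torus agrees with a given linear image of the $\ell^p$ norm only on a null set of directions.
\end{corollary}

\begin{proof}
A linear change of coordinates multiplies $t$ and $\Delta_N$ by constants, so we consider the arc $x^p+y^p=1$ with $x,y>0$. Here $\dot x=-y^{p-1}$ and $\dot y=x^{p-1}$. With $w=xy$, we find $\Delta_N=(p-1)w^{p-2}$ and $\ddot w=-2pw^{p-1}<0$. Since $0<(2-p)/3<1$, the second derivative of $w^{(2-p)/3}$ is negative everywhere. The result follows from Theorem \ref{realisation}.
\end{proof}

Finally, let $V$ be a smooth function on $\R^2/\Z^2$. The effective Hamiltonian of $\frac12|p|^2+V(x)$ is
\[
\overline H(c)=\inf_{\psi\in C^\infty(M)}\ \max_{x\in M}\Big(\tfrac12|c+d\psi(x)|^2+V(x)\Big),
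\]
where the norm is the standard Euclidean one. Luo, Tran and Yu \cite{LTY} asked what can be learnt about $V$ from the whole function $\overline H$. For constant potentials in dimension two, any set of positive measure is enough.

\begin{theorem}
Suppose that $\overline H=q+C$ on a set of positive Lebesgue measure in $\R^2$, where $q$ is a positive definite quadratic form and $C$ is a constant. Then $V$ is constant.
\end{theorem}

\begin{proof}
By Fubini's theorem, there are uncountably many values $e$ for which the ellipse $\{q+C=e\}$ meets $\{\overline H=e\}$ in a set $Z$ of positive length. Since $\overline H\ge\max V$, we can take $e>\max V$. By the formula for $\overline H$, the level set $\{\overline H=e\}$ is then the unit circle of the dual stable norm of the metric $2(e-V)|dx|^2$. This circle is of class $C^1$ by Theorem \ref{classical}(2).

At every non-isolated point of $Z$, the circle and the ellipse have the same tangent line. This line defines a point lying both on $\Sigma$ and on the polar ellipse. The correspondence between an ellipse and its polar is a diffeomorphism, so these points form a set of positive measure. By Theorem \ref{positive}, the metric $2(e-V)|dx|^2$ is flat. Hence $\log(e-V)$ is harmonic on $M$, and $V$ is constant.
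\end{proof}

\end{document}
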